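\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{problem}[theo]{Problem}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Id}{{\rm Id}}
\newcommand{\din}{\delta_{\rm in}}
\newcommand{\pin}{p_{\rm in}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\title{Primordial data and partial regularity\\ for the Euler-Poisson reconstruction problem}
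\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least action solution of the Euler-Poisson system that joins two given distributions of matter. When the two densities are smooth, we prove that the flow is smooth in space, up to the initial and final times, outside a closed set of trajectories that carries no mass. This holds in every dimension for the model treated by Loeper. It also holds for the physical system in an Einstein-de Sitter universe, whose initial time is the Big Bang. For the latter system and an arbitrary present distribution, we show that the primordial density contrast and velocity exist, obey the slaving condition and depend continuously on the data. The contrast is at most $\frac3{20}(12\pi)^{2/3}\simeq1.686$, and this value is attained.
\end{abstract}

\section{Introduction}

Cold matter moving under its own gravity obeys the pressureless Euler-Poisson system as long as its streams do not cross. The reconstruction problem asks for the history of this matter when only its density is known, today and at the origin of time. In \cite{BF,Lo} it was turned into a convex minimization problem with a unique solution. Two questions then arise. Is the minimizer a classical solution, at least for most of the matter? Does it have initial data at the Big Bang, which are the quantities that cosmologists wish to recover? We answer both.

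\subsection{Equations of motion in co-moving coordinates}

In an Einstein-de Sitter universe, with the growth factor $\tau$ as time variable, the equations are
\begin{equation}\label{cosmo}
\begin{gathered}
\partial_\tau\rho+\nabla\cdot(\rho u)=0,\qquad \Delta p_g=\frac{\rho-1}{\tau},\\
\partial_\tau u+u\cdot\nabla u=-\frac3{2\tau}(u+\nabla p_g).
\end{gathered}
\end{equation}
The Big Bang is at $\tau=0$ and the present at $\tau=1$. A solution can be regular at $\tau=0$ only if $\rho=1$ and $u=-\nabla p_g$ there. This is the {\it slaving condition}. Setting
$$t=-\tau^{-1/2},\qquad v=2\tau^{3/2}u,\qquad p=6\tau^2p_g,$$
we obtain the system
\begin{equation}\label{EP}
\dt\rho+\nabla\cdot(\rho v)=0,\qquad \dt v+v\cdot\nabla v=-\nabla p,\qquad \Delta p=\kappa(t)(\rho-1),
\end{equation}
with $\kappa=6/t^2$. We consider (\ref{EP}) on $I\times\Td$, where $I=\,]t_0,t_1[$ and $\Td=\R^d/\mathbb Z^d$, in two cases.
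\begin{itemize}
\item[(M)] {\it The model of \cite{Lo}.} Here $d\ge2$, $I=\,]0,T[$, $\kappa=1$, and $\rho_0,\rho_1$ are bounded probability densities.
\item[(C)] {\it The cosmological problem.} Here $d=3$, $I=\,]-\infty,-1[$, $\kappa=6/t^2$, $\rho_0=1$, and $\rho_1$ is any probability measure.
\end{itemize}

\subsection{Definition of the reconstruction problem}

\begin{problem}\label{pb}
Minimize
$$\cA(\rho,v)=\frac12\int_I\Big(\int_{\Td}|v|^2d\rho(t)+\kappa(t)\|\rho(t)-1\|_{H^{-1}}^2\Big)dt$$
among the weakly continuous curves of probability measures $\rho(t)$ and the fields $v$ such that $\dt\rho+\nabla\cdot(\rho v)=0$, $\rho(t_1)=\rho_1$ and, in case (M), $\rho(t_0)=\rho_0$.
\end{problem}

In case (C) the action equals $\int_0^1\!\int\tau^{3/2}(\rho|u|^2+\frac32|\nabla p_g|^2)\,dx\,d\tau$, which is the functional of \cite{BF} up to a constant factor. We impose nothing at $t=-\infty$, because the minimizer will turn out to satisfy $\rho(t)\to1$. It is therefore also the minimizer under that constraint.

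\subsection{Motivations and earlier work}

Brenier et al.\ \cite{BF} call {\it full reconstruction} the recovery of the displacements together with the initial and present velocities, and they argue that it is possible outside the mass concentrations. The mathematical theory is due to Loeper \cite{Lo}. In case (M) he proved existence and uniqueness. For times strictly between $0$ and $T$ he proved that the density is bounded and that the velocity is log-Lipschitz on its support. He also indicated that his method applies to (\ref{cosmo}). The limit $\tau\to0$ is not studied there, and smooth data give only a Lipschitz bound for the velocity potential at the end times.

Higher regularity is known for related problems. Lee and McCann \cite{LM} verified the Ma-Trudinger-Wang condition for certain external potentials. Liu and Loeper \cite{LL} obtained smoothness for an interaction acting at a single instant, under a condition that the Newtonian kernel does not satisfy. The initial value problem for (\ref{cosmo}) with regular slaved data is treated in \cite{RVF}, and reconstruction in the adhesion model in \cite{LP}.

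For optimal transport with a general cost, smooth positive densities may give discontinuous maps \cite{Lo2}. The general statement in that theory is partial regularity, proved by Figalli and Kim \cite{FK} and De Philippis and Figalli \cite{DF}, and then by a variational method by Goldman and Otto \cite{GO} and Otto, Prod'homme and Ried \cite{OPR}. These theorems rest on the fact that a smooth cost is almost quadratic at small scales. That fact is not available here. The potential $p$ is an unknown, it is not known to be $C^2$, and the system (\ref{EP}) is invariant under dilations of space at fixed time. Gravity is thus as strong at small scales as at large ones, and the blow-up limits are anisotropic universes with time dependent tidal fields.

We keep from \cite{DF,GO} the idea of an iteration with affine changes of frame. The linear approximation is obtained differently. It comes from a Caccioppoli inequality, which is a local and weighted form of the Lasry-Lions identity \cite{LaLi}, and from the momentum equation. Our density bound uses the time discretization of \cite{Lo}, and is a counterpart for weak solutions of the collapse theorem of Bertschinger and Jain \cite{BJ}. The comparison of a solution with its translates goes back to \cite{Br,Lo}, and the use of maximal functions along trajectories to \cite{CDL}.

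\subsection{Organization of the paper}

The results are stated in section 2. In section 3 we construct the minimizer, its velocity potential and its flow. Section 4 deals with the Big Bang. Section 5 introduces the homogeneous comparison flows and the linearized system. In section 6 we prove an $\ep$-regularity theorem. In section 7 we show that it applies along almost every trajectory, and we raise the regularity to $C^\infty$.

\section{Results}

\subsection{Notation}

We identify absolutely continuous measures with their densities, regard functions on $\Td$ as periodic functions on $\R^d$, and lift paths to $\R^d$. The operator $\Delta^{-1}$ produces functions of mean zero, $\|f\|_{H^{-1}}=\|\nabla\Delta^{-1}f\|_{L^2}$, and $p=\kappa\Delta^{-1}(\rho-1)$. The set $\bar I$ is the closure of $I$ in $\R$; in case (C), a value at $t_0$ means a limit as $t\to-\infty$. We write $\avg_B$ for the mean over $B$, and $\lesssim$ for an inequality up to a constant. In case (C) we use $t$ or $\tau$ as convenient.

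The density of the spherical collapse that ends at $\tau=1$ is
$$\rho_*=\frac92\,\frac{(\vartheta-\sin\vartheta)^2}{(1-\cos\vartheta)^3},\qquad \tau^{3/2}=\frac{\vartheta-\sin\vartheta}{2\pi},\qquad 0<\vartheta<2\pi .$$
It satisfies $\rho_*\lesssim(1-\tau)^{-2}$, and $\rho_*=1+\delta_c\tau+O(\tau^2)$ with $\delta_c=\frac3{20}(12\pi)^{2/3}$.

\subsection{Statement of the Theorems}

We begin with the object to be studied. In case (M) its existence is essentially contained in \cite{Lo}.

\begin{prop}\label{exist}
In both cases Problem \ref{pb} has a unique solution $(\rho,\rho v)$. It is carried by a flow $X(t,q)$, defined for $\rho_0$-a.e.\ $q$, such that
$$X(t_0,q)=q,\quad \rho(t)=X(t)_\#\rho_0,\quad \dt X=v(t,X),\quad \dt^2X=-\nabla p(t,X).$$
\end{prop}

The first theorem recovers the primordial fields from any present distribution.

\begin{theo}\label{bang}
In case (C), for every probability measure $\rho_1$, the following hold.
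\begin{enumerate}
\item $\rho(\tau,\cdot)\le\rho_*(\tau)$ for $0<\tau<1$.
\item As $\tau\to0$, $(\rho(\tau)-1)/\tau$ converges weakly to a signed measure $\din$ of total mass zero, and $\din\le\delta_c\,dx$. With a universal constant $C$,
$$\Big|\int\zeta\,\frac{\rho(\tau)-1}\tau\,dx-\int\zeta\,d\din\Big|\le C\tau^{1/3}\|\zeta\|_{C^2}\qquad(\tau\le1/4).$$
\item The slaving condition is satisfied: if $\pin=\Delta^{-1}\din$ and $1\le s<3/2$, then
$$\nabla p_g(\tau)\to\nabla\pin,\qquad \partial_\tau X(\tau,\cdot)\to-\nabla\pin\qquad\hbox{in }L^s(\mathbb T^3).$$
\item The map $\rho_1\mapsto\din$ is continuous for the weak convergence of measures.
\item The bounds $\rho_*$ and $\delta_c$ are attained, and $\din$ may have a singular part.
\end{enumerate}
\end{theo}

The second theorem is our main result.

\begin{theo}\label{main}
In either case, let $\cO_0,\cO_1\subset\Td$ be open sets on which $\rho_0$ and $\rho_1$, respectively, have $C^\infty$ densities; in case (C) take $\cO_0=\mathbb T^3$. There is an open set $\Omega\subset\cO_0$ with the following properties.
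\begin{enumerate}
\item It contains $\rho_0$-almost every $q\in\cO_0$ such that $X(t_1,q)\in\cO_1$.
\item After a change on a null set, $q\mapsto X(\cdot,q)$ is a $C^\infty$ map from $\Omega$ into the space of $C^1$ paths on $\bar I$. For each $t\in\bar I$, $X(t,\cdot)$ is a diffeomorphism of $\Omega$ onto an open set $\Omega_t$.
\item The set $\{(t,x):x\in\Omega_t\}$ is open in $\bar I\times\Td$. On it $\rho>0$, the functions $\rho,v,p,\dt\rho,\dt v$ have continuous space derivatives of all orders, and (\ref{EP}) holds in the classical sense.
\item In case (C), $\din$ and $\pin$ are $C^\infty$ in $\Omega$, and as $\tau\to0$
$$\frac{\rho-1}\tau\to\din,\qquad p_g\to\pin,\qquad \partial_\tau X\to-\nabla\pin\qquad\hbox{in }C^\infty_{loc}(\Omega).$$
\end{enumerate}
In particular, if the data are smooth and positive on $\Td$, then $\Td\setminus\Omega$ and $\Td\setminus\Omega_{t_1}$ are closed sets of Lebesgue measure zero, and $\Omega_t$ carries all the mass at every time.
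\end{theo}

{\it Remark 1.} No smallness or structural condition is assumed. In case (C) the measure $\rho_1$ is arbitrary outside $\cO_1$, and may contain point masses, filaments and sheets. The theorem then justifies the full reconstruction of \cite{BF} for almost all the matter that now lies in $\cO_1$.

{\it Remark 2.} We do not claim that the exceptional set is empty, and we do not estimate its dimension. Nor do we claim $C^\infty$ regularity in time: the tidal field in $\Omega_t$ is created by all the matter, including that near the exceptional set.

\section{Construction of the minimizer and of its flow}

\subsection{Measures on paths}

We call {\it plan} a probability measure $\eta$ on the continuous paths $\gamma:\bar I\to\Td$ that has finite mean kinetic energy, and whose time marginals $\rho_\eta(t)$ satisfy the end conditions of Problem \ref{pb}. Its action is
$$\cA(\eta)=\frac12\int_I\Big(\int|\dot\gamma(t)|^2d\eta+\kappa\|\rho_\eta(t)-1\|^2_{H^{-1}}\Big)dt .$$
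Averaging $\dot\gamma$ over the paths through each point gives an admissible pair $(\rho_\eta,v)$ with $\cA(\rho_\eta,v)\le\cA(\eta)$.

\begin{lemme}\label{noise}
Every plan can be approximated by plans of finite action, in such a way that the paths converge uniformly and the mean kinetic energy converges.
\end{lemme}

\pf Add $e(t)Z$ to the path, where $Z$ is an independent random vector, uniformly distributed in the unit ball. In case (C) take $e=\ep\min(1,(t_1-t)^{2/3})$. Then $\dot e\in L^2$ and the new density is $\lesssim e^{-3}$. Its squared $H^{-1}$ norm is therefore $\lesssim1/e$, which is integrable against $\kappa\,dt$. In case (M), first reparametrize the paths so that they rest during $[0,\ep]$ and $[T-\ep,T]$, and take $e=\min(t,T-t,\ep)$. The new densities are then bounded. \cqfd

In particular the infimum in Problem \ref{pb} is finite.

\subsection{Existence and bounds on the density}

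\begin{prop}\label{bounds}
Problem \ref{pb} has a unique solution, and there is a plan $\eta$ with $\rho_\eta=\rho$ and $\cA(\eta)=\min\cA$. In case (M), $\rho$ is bounded. In case (C), $\rho\le\rho_*$; moreover, if $\rho_1\le N$ on an open set $\cO$, with $N\ge1$, then all time marginals of the restriction of $\eta$ to $\{\gamma(t_1)\in\cO\}$ are at most $N$.
\end{prop}

\pf The action is convex in $(\rho,\rho v)$, strictly convex in $\rho$, and strictly convex in $v$ for fixed $\rho$. This gives uniqueness.

{\it Step 1: discretization.} Take an almost minimizing pair and convolve $\rho$ and $\rho v$ in space with a smooth kernel of small support. The action does not increase and the density becomes bounded. In case (C), replace the curve on $[-2L,-L]$ by the Wasserstein geodesic from $1$ to $\rho(-L)$, and by $1$ before $-2L$. Along a geodesic the density is bounded by its bounds at the two ends \cite{Mc,CE}, so this costs $O(1/L)$. Now sample the curve on a grid $s_0<\dots<s_n=t_1$ of small step $h$, with $s_0=0$ in case (M) and $s_0=-2L$ in case (C). By \cite{BB} and the convergence of Riemann sums, the minimum of
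$$\sum_{i=0}^{n-1}\frac{W_2^2(\varrho_i,\varrho_{i+1})}{2h}+\frac h2\sum_{i=1}^{n-1}\kappa(s_i)\|\varrho_i-1\|^2_{H^{-1}},$$
with $\varrho_0,\varrho_n$ equal to the modified end densities, exceeds $\inf\cA$ by as little as we please. This minimum is attained, by compactness.

{\it Step 2: optimality.} Fix $0<i<n$ and write $\kappa=\kappa(s_i)$. Adding Gaussian noise to an optimal coupling gives $W_2^2(e^{s\Delta}\varrho_i,\nu)\le W_2^2(\varrho_i,\nu)+2ds$ for any $\nu$. Compare $\varrho_i$ with $e^{s\Delta}\varrho_i$, divide by $s$ and let $s\to0$. Monotone convergence in Fourier variables yields $h^2\kappa\|\varrho_i-1\|_{L^2}^2\le2d$.

All the $\varrho_i$ are thus in $L^2$. By \cite{CE,Mc}, the optimal maps $m_\pm$ from $\varrho_i$ to $\varrho_{i\pm1}$ are gradients of convex functions on $\R^d$, and $\varrho_{i\pm1}(m_\pm)\det Dm_\pm=\varrho_i$ holds $\varrho_i$-a.e. Comparing $\varrho_i$ with $({\rm id}+s\zeta)_\#\varrho_i$, for smooth fields $\zeta$, we find
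$$m_++m_--2\,{\rm id}=-h^2\kappa\nabla\Delta^{-1}(\varrho_i-1)\qquad\varrho_i\hbox{-a.e.}$$
Both sides are approximately differentiable a.e., so that
$$\tr Dm_++\tr Dm_--2d=-h^2\kappa(\varrho_i-1)\qquad\varrho_i\hbox{-a.e.}$$
Along a discrete trajectory $x_{i+1}=m_+(x_i)$, put $R_i=\varrho_i(x_i)^{-1/d}$. The arithmetic-geometric inequality gives $\tr Dm_\pm\ge dR_{i\pm1}/R_i$. Hence, along almost every trajectory,
\begin{equation}\label{ray}
R_{i+1}-2R_i+R_{i-1}\le-h^2\kappa(s_i)f(R_i),\qquad f(R)=(R^{1-d}-R)/d .
\end{equation}

{\it Step 3: comparison.} Since $f>0$ on $]0,1[$, (\ref{ray}) implies
\begin{equation}\label{minR}
R_i\ge\min(1,R_0,R_n).
\end{equation}
In case (C), the function $R_*=\rho_*^{-1/3}$ decreases from $1$ to $0$ and solves $\ddot R_*=-\kappa f(R_*)$. Fix $\ep>0$ and suppose that $R_i-R_*(s_i)$ has a minimum smaller than $-\ep$ at some index $i$. Then $i\ne0$, because $R_0=1$. Also $R_*(s_i)>\ep$, so that $s_i$ stays at a fixed distance from $t_1$. The left side of (\ref{ray}) is then at least $-h^2(\kappa f(R_*)+o(1))$. Since $f'\le-1/3$, the right side is at most $-h^2\kappa(f(R_*)+\ep/3)$. This is impossible if $h$ is small in terms of $\ep$ and $L$. Hence $R_i\ge R_*(s_i)-\ep$.

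{\it Step 4: limit.} Interpolate the discrete trajectories linearly and keep them constant before $s_0$. Their laws are tight, by the bound on the kinetic energy. Pass to the limit in all the parameters, along a diagonal sequence, and let $\eta$ be a limit law. Its marginal at time $t$ is the weak limit of $\varrho_i$ at the nearest grid time. By Fatou's lemma $\cA(\eta)\le\inf\cA$, so the associated pair is a minimizer. The bounds on $\rho$ follow from Step 3. For the last assertion, weight the discrete laws by $\chi(\gamma(t_1))$, where $\chi\in C_c(\cO)$ and $0\le\chi\le1$. By (\ref{minR}) their marginals at grid times are at most $N$. Pass to the limit, and let $\chi$ increase to $1_{\cO}$. \cqfd

In case (M), $p(t)$ is bounded in $W^{2,s}$ for every finite $s$. In case (C), set $\delta=\rho-1$. For $t\le-2$ we have $-1\le\delta\lesssim t^{-2}$, and so $\|\delta\|_{L^1}\lesssim t^{-2}$ because $\delta$ has mean zero. We use the inequalities $\|\nabla\Delta^{-1}\delta\|_\infty\lesssim\|\delta\|_1^{1/3}\|\delta\|_\infty^{2/3}$ and $\|\Delta^{-1}\delta\|_\infty\lesssim\|\delta\|_1^{2/3}\|\delta\|_\infty^{1/3}$. They give, with constants independent of $\rho_1$ and for $1<s<\infty$,
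\begin{equation}\label{field}
\begin{gathered}
\|p\|_{C^1}\lesssim|t|^{-8/3},\quad\|\nabla p\|_{L^1}\lesssim t^{-4},\quad\|D^2p\|_{L^s}\lesssim|t|^{-2-2/s}\quad(t\le-2),\\
\|p\|_{\infty}\lesssim(t_1-t)^{-2/3},\quad\|\nabla p\|_{\infty}\lesssim(t_1-t)^{-4/3}\quad(-2\le t<t_1).
\end{gathered}
\end{equation}
In both cases $p$ and $\nabla p$ are continuous for $t<t_1$, and $\|p(t)\|_\infty$ is integrable on $I$.

\subsection{The velocity potential}

Let $\ell(\gamma)=\int_I(\frac12|\dot\gamma|^2-p(t,\gamma))\,dt$. For any plan $\eta'$ of finite action, expanding the square gives
\begin{equation}\label{expand}
\cA(\eta')-\cA(\eta)=\int\ell\,d\eta'-\int\ell\,d\eta+\frac12\int_I\kappa\|\rho_{\eta'}-\rho_\eta\|^2_{H^{-1}}dt .
\end{equation}
Apply this to $(1-s)\eta+s\eta'$ and let $s\to0$. We get $\int\ell\,d\eta\le\int\ell\,d\eta'$, and by Lemma \ref{noise} this holds for every plan $\eta'$.

In case (M), $\eta$ is thus an optimal transport for the Lipschitz cost $c(x,y)$ obtained by minimizing $\ell$ over the paths from $x$ to $y$. Kantorovich duality \cite[Theorem 5.10]{Vi} provides a function of the form $\phi_0(x)=\max_y(\phi_1(y)-c(x,y))$ such that $\eta$-a.e.\ path minimizes $\phi_0(\gamma(t_0))+\ell(\gamma)$ among the paths with the same final point. In case (C) the same holds with $\phi_0=0$, since the initial marginal is free. We define
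\begin{equation}\label{lax}
\phi(t,x)=\min_{\gamma(t)=x}\Big\{\phi_0(\gamma(t_0))+\int_{t_0}^t\Big(\frac12|\dot\gamma|^2-p(s,\gamma)\Big)ds\Big\}.
\end{equation}
The minimizing paths solve $\ddot\gamma=-\nabla p(t,\gamma)$. In case (M) their speed is bounded. In case (C) their velocity is square integrable, so that $\dot\gamma(t)=-\int_{-\infty}^t\nabla p(s,\gamma)ds$ and
\begin{equation}\label{speed}
|\dot\gamma|\lesssim|t|^{-5/3}\quad(t\le-2),\qquad|\dot\gamma|\lesssim(t_1-t)^{-1/3}\quad(-2\le t<t_1).
\end{equation}
Let $\cD=\bar I\times\Td$ in case (M), and $\cD=(I\times\mathbb T^3)\cup(\{t_1\}\times\cO_1)$ in case (C).

\begin{lemme}\label{pot}
\begin{enumerate}
\item Locally on $\cD$, $\rho$ is bounded, $p(t)$ is bounded in $W^{2,s}$ for all finite $s$, and $\phi$ is Lipschitz. Moreover
\begin{equation}\label{HJ}
\dt\phi+\tfrac12|\nabla\phi|^2+p=0\qquad\hbox{Lebesgue a.e.}
\end{equation}
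\item For each $t\in\bar I$, $\dot\gamma(t)=\nabla\phi(t,\gamma(t))$ for $\eta$-a.e.\ $\gamma$ with $(t,\gamma(t))\in\cD$.
\item In case (M), $\Delta\phi(t_0)$ and $\Delta\phi(t_1)$ are measures. In case (C), $\|\phi(t)\|_\infty\to0$ as $t\to-\infty$, $\Delta\phi(t)$ is a measure for every $t\in\bar I$, and
\begin{equation}\label{superh}
\avg_{B_r(x)}\phi(t,\cdot)-\phi(t,x)\le Cr^2/|t| .
\end{equation}
\end{enumerate}
\end{lemme}

\pf In case (C), by (\ref{speed}), a minimizing path that is close to a point of $\cO_1$ at a time close to $t_1$ stays close to it during a final interval of fixed length. The last part of Proposition \ref{bounds} then shows that $\rho$ is locally bounded on $\cD$, and interior elliptic estimates give the bound on $p$. Hence, in both cases, the minimizers ending in a compact subset of $\cD$ feel an integrable force and have bounded speed, uniformly. Translating and prolonging them shows that $\phi$ is locally Lipschitz. The dynamic programming principle gives (\ref{HJ}) at every point of differentiability.

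The first variation of the end point in (\ref{lax}) gives $\dot\gamma(t)=\nabla\phi(t,\gamma(t))$ whenever $\phi(t,\cdot)$ is differentiable at $\gamma(t)$. For $t=t_0$ one varies the initial point. Point 2 follows, since $\rho(t)$ is absolutely continuous on $\cD$.

Since $\Delta p\ge-\kappa$, we have $\avg_{B_r(x)}p-p(x)\ge-C\kappa r^2$. In case (C), compare a minimizer $\gamma$ with $\gamma+h$ and average over $h\in B_r$. This gives (\ref{superh}), so $\Delta\phi(t)$ is bounded above and is a measure. Also $\|\phi(t)\|_\infty\le\int_{-\infty}^t\|p\|_\infty\,ds$. In case (M), the variations $\gamma+(s/T)h$ and $\gamma+(1-s/T)h$ give in the same way $\Delta\phi(t_1)\le C$ and $\Delta\phi_0\ge-C$. \cqfd

\subsection{The flow: proof of Proposition \ref{exist}}\label{flow}

Let $\lambda(t,x)=\sup_{y\ne x}|\nabla p(t,y)-\nabla p(t,x)|/|y-x|$. For $s>d$, Morrey's inequality and the maximal theorem give $\|\lambda(t)\|_{L^s}\lesssim\|D^2p(t)\|_{L^s}$, and $\nabla p(t,\cdot)$ is differentiable a.e. By (\ref{field}) and the bounds on $\rho$, $\eta$-a.e.\ path has the following properties, for every $t'<t_1$:
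\begin{equation}\label{good}
\begin{gathered}
\int_{t_0}^{t'}\big((1+|t|)\lambda+\lambda^2\big)(t,\gamma(t))\,dt<\infty,\\
\nabla p(t,\cdot)\hbox{ is differentiable at }\gamma(t)\hbox{ for a.e.\ }t.
\end{gathered}
\end{equation}
For a.e.\ path with $(t_1,\gamma(t_1))\in\cD$ we may take $t'=t_1$, if near $t_1$ we restrict the supremum in $\lambda$ to $y$ close to $x$. To see this, apply the same estimate to $p$ times a cut-off function.

In case (C), (\ref{speed}) shows that $\gamma(t_0)$ exists and that $\dot\gamma(t_0)=0$. The law of $\gamma(t_0)$ is $\rho_0=1$. In both cases, Gronwall's lemma gives, for a path $\gamma$ satisfying (\ref{good}) and any other minimizer $\tilde\gamma$,
\begin{equation}\label{gron}
\sup_{t\le t'}|\tilde\gamma-\gamma|\le C_\gamma\big(|\tilde\gamma(t_0)-\gamma(t_0)|+|\dot{\tilde\gamma}(t_0)-\dot\gamma(t_0)|\big).
\end{equation}
For $t'=t_1$ this holds when the right side is small. By point 2 of Lemma \ref{pot}, almost every path is therefore determined by its initial point $q$, and we call it $X(\cdot,q)$. This proves Proposition \ref{exist}, with $v=\nabla\phi$. Two such paths that meet at time $t$ with the same velocity coincide. So for each $t$, $X(t,\cdot)$ is injective, outside a null set, on $\{q:(t,X(t,q))\in\cD\}$. \cqfd

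\section{The Big Bang: proof of Theorem \ref{bang}}

Point 1 is in Proposition \ref{bounds}.

\subsection{The primordial contrast: proof of point 2}

Let $t\le-2$. By (\ref{field}), $\int\rho|v|\lesssim\int_{-\infty}^t\|\nabla p\|_{L^1}ds\lesssim|t|^{-3}$. Together with (\ref{field}) and (\ref{speed}), this gives
$$\int\big(\rho|v|^2+\kappa^{-1}|\nabla p|^2\big)dx\lesssim|t|^{-14/3}.$$
Let $\|\zeta\|_{C^2}\le1$ and $m(t)=\int\zeta\delta\,dx$. Differentiating along the flow and using $\rho=1+\kappa^{-1}\Delta p$, we get
\begin{align*}
\ddot m&=\int\rho\,D^2\zeta(v,v)-\int\rho\nabla p\cdot\nabla\zeta\\
&=\kappa m+\int\rho\,D^2\zeta(v,v)+\kappa^{-1}\int\Big(D^2\zeta(\nabla p,\nabla p)-\frac12|\nabla p|^2\Delta\zeta\Big).
\end{align*}
Thus $\ddot m-\kappa m=O(|t|^{-14/3})$. The function $\tau=t^{-2}$ solves $\ddot\tau=\kappa\tau$. The Wronskian $\dot m\tau-m\dot\tau$ vanishes at $-\infty$ and has derivative $O(|t|^{-20/3})$, so it is $O(|t|^{-17/3})$. Dividing by $\tau^2$ gives $\frac d{dt}(m/\tau)=O(|t|^{-5/3})$. Hence $m/\tau$ converges, with an error $O(|t|^{-2/3})=O(\tau^{1/3})$. Finally $\delta/\tau$ is bounded in $L^1$ and is at most $\delta_c+O(\tau)$. Point 2 follows.

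\subsection{Slaving and continuity: proof of points 3 and 4}

For $s<3/2$ the operator $\Delta^{-1}$ is compact from measures into $W^{1,s}$. Hence $p_g(\tau)\to\pin$ in $W^{1,s}$. Since $\rho$ stays bounded and $X(\tau,\cdot)\to{\rm id}$ uniformly, we also have $\nabla p_g(\tau,X(\tau,\cdot))\to\nabla\pin$ in $L^s$. In the variable $\tau$, the formula for $\dot\gamma$ reads
\begin{equation}\label{duh}
\partial_\tau X(\tau,q)=-\frac32\,\tau^{-3/2}\int_0^\tau\sigma^{1/2}\,\nabla p_g(\sigma,X(\sigma,q))\,d\sigma .
\end{equation}
The right side is an average of $-\nabla p_g(\sigma,X)$ over $\sigma<\tau$, and point 3 follows.

Let $\rho_1^n\rightharpoonup\rho_1$, with optimal plans $\eta^n$. By (\ref{speed}), a subsequence converges to a plan $\eta^\infty$ whose marginals are at most $\rho_*$. By (\ref{field}) the potentials converge in $L^1(I;C^0)$. So $\eta^\infty$ is concentrated on paths that minimize the limiting functional $\ell$ for their final point. The identity (\ref{expand}), written at $\eta^\infty$, shows that this plan is optimal. By uniqueness, $\rho^n(\tau)\rightharpoonup\rho(\tau)$ for each $\tau$. The rate in point 2 is uniform and the measures $\din^n$ are bounded, so $\din^n\rightharpoonup\din$.

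\subsection{An extremal example: proof of point 5}

Let $B=B_{r_0}(0)$ with $r_0<1/2$. Let $\rho_1$ be Lebesgue measure outside $B$, plus the mass $|B|$ at the origin. Let the particles outside $B$ rest, and let those in $B$ follow the paths $R_*(\tau)q$. This plan has finite action, and its paths obey Newton's law in the field that they create. In the empty shell $B\setminus R_*B$ the force is $-\frac\kappa3(r_0^3|x|^{-3}-1)x$. The equation for $R_*$ is invariant under dilations of $\tau$. So the paths $R_*(\nu\tau)q$, with $|q|=r_0$ and $0<\nu<1$, also obey Newton's law, and they fill the shell.

Together these paths define a continuous, piecewise smooth, radial velocity field. It is the gradient of a $C^1$ solution $\phi$ of (\ref{HJ}) that tends to $0$ uniformly at $-\infty$. Along any path $\frac d{dt}\phi\le\frac12|\dot\gamma|^2-p$, with equality along ours. Near $t_1$ we have $|\nabla\phi|\lesssim(t_1-t)^{-1/3}$. Two paths of finite energy with the same final point are within $O((t_1-t)^{1/2})$ of each other, so $\phi$ has the same limit along both. Our paths therefore minimize $\ell$ for their final point, and the plan is optimal by (\ref{expand}). Here $\rho=\rho_*$ in $R_*B$, $\din=\delta_c$ in $B$, and $\din$ has a negative part on $\partial B$. \cqfd

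\section{Homogeneous flows and the linearized system}

\subsection{Spaces of functions of time}

Let $w=1$ in case (M) and $w=t^2$ in case (C). Velocities, forces and displacements will be measured in
$$\cV=L^2(I,w\,dt),\qquad\cF=L^2(I,w\kappa^{-1}dt),\qquad\cS=L^2(I,w\kappa\,dt).$$
We also use the Hilbert spaces
$$\cV^1=\{f\in\cV:\dot f\in\cF\},\qquad\cH=\{f:\dot f\in\cV^1\},\qquad\cH_0=\{f\in\cH:f(t_0)=0\},$$
with $\|f\|_\cH^2=|f(t_0)|^2+\|\dot f\|_{\cV^1}^2$. Write $Jf=\int_{t_0}^tf$. The inequalities of Hardy, Minkowski and Cauchy-Schwarz give
\begin{equation}\label{hardy}
\begin{gathered}
\|Jf\|_\infty+\|Jf\|_\cS\lesssim\|f\|_\cV,\qquad\|\kappa^{-1/2}f\|_\infty\lesssim\|f\|_{\cV^1},\\
\|Jf\|_\cV\lesssim\min\big(\|f\|_\cF,\|wf\|_{L^1}\big).
\end{gathered}
\end{equation}
It follows that $\cV^1\cdot\cV^1\subset\cF$, that $\cH_0\subset\cS$, and that $\cH$ is a Banach algebra acting on $\cV,\cF,\cS$ and $\cV^1$.

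\subsection{Models and the excess}

A {\it model} is a polynomial $Q(t,x)$ of degree at most two in $x\in\R^d$, such that $\nabla Q$ has coefficients in $\cV^1$. Its constant term is any locally absolutely continuous function of $t$. We set $M=D^2Q$ and $p_Q=-\dt Q-\frac12|\nabla Q|^2$. We denote by $\bar X$ the flow of $\nabla Q$, with $\bar X(t_0,q)=q$. It is affine in $q$. Its linear part $A$ solves $\dot A=MA$, and the norms of $A$ and $A^{-1}$ in $\cH$ are bounded in terms of $\|M\|_{\cV^1}$.

Given $q$ and $r>0$, we use the moving coordinates $x=\bar X(t,q)+rA(t)y$, $y\in B_1$, and we put
$$\psi=\frac{\phi-Q}{r^2},\qquad\pi=\frac{p-p_Q}{r^2},\qquad\mu=\rho\det A,$$
$$g=(A^TA)^{-1},\qquad b=\frac\kappa{\det A},\qquad a=\rho_0(q),\qquad\sigma=\mu-a .$$
The {\it excess} is
$$E(Q,q,r)=\int_{B_1}\big(\|\nabla\psi(\cdot,y)\|_\cV^2+\|\nabla\pi(\cdot,y)\|_\cF^2\big)dy .$$
We say that $(Q,q,r)$ is {\it $\Lambda$-controlled} if:
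\begin{itemize}
\item $\|M\|_{\cV^1}\le\Lambda$, and $\rho\le\Lambda$ in the tube $\{|y|\le1\}$;
\item the sections of the tube at $t_0$ and $t_1$ lie in $\cO_0$ and $\cO_1$;
\item $\rho_0\ge1/\Lambda$ and $|\nabla\rho_0|\le\Lambda$ on the first section, and $|\nabla\rho_1|\le\Lambda$ on the second.
\end{itemize}
In the rest of this section and in section 6, constants may depend on $\Lambda$, $d$ and $T$.

With $k=\frac12g\nabla\psi\cdot\nabla\psi$, the equations in the tube become
\begin{equation}\label{frame}
\dt\psi+k+\pi=0,\qquad\dt\sigma+\nabla\cdot(\mu g\nabla\psi)=0,\qquad\nabla\cdot(g\nabla\pi)=b\sigma+f(t),
\end{equation}
where $f=ab-\kappa-\Delta p_Q$ depends only on time. Along almost every trajectory, while it is in the tube,
\begin{equation}\label{traj}
\dot y=g\xi,\qquad\dot\xi=-\nabla\pi(t,y),\qquad\xi=\nabla\psi(t,y).
\end{equation}
The function $\sigma(t_0)$ is $O(r)$ in $C^1(B_1)$, and it vanishes in case (C). The function $\sigma(t_1)$ is a constant plus $O(r)$ in $C^1(B_1)$.

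We shall replace $w$ by an equivalent weight $\omega$. In case (M) take $\omega=1$. In case (C), choose $L=L(\Lambda)$ such that $\det A\le3/2$ for $t<-L$, and take $\omega=\max(t^2,L^2)$. Then
\begin{equation}\label{omega}
|\dot\omega|\le\omega\sqrt b,\qquad\hbox{and }a=1\hbox{ unless }\dot\omega\equiv0 .
\end{equation}

\subsection{Ellipticity of the linearized system}

For a function $U(y)$ with values in $\cH_0^d$, put $W=g^{-1}\dt U$ and
$$\cL U=\Big(DW-DW^T,\ \ \nabla\cdot(g\,\dt W)-ab\,\nabla\cdot U,\ \ \nabla\cdot U|_{t=t_1}\Big).$$
This is a first order operator in $y$ with constant coefficients. It takes values in the Hilbert space $\cY=(\cV^1)^{d\times d}\times\cF\times\R$.

\begin{lemme}\label{lin}
If $U$ has compact support and $1<s<\infty$, then $\|DU\|_{L^s(\cH)}\le C_s\|\cL U\|_{L^s(\cY)}$. For any smooth $U$ and any integer $j>d/2+1$,
$$\|U\|_{C^2(B_{1/2};\cH)}\lesssim\|U\|_{L^2(B_{3/4};\cH)}+\|\cL U\|_{H^j(B_{3/4};\cY)} .$$
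\end{lemme}

\pf We show that the symbol is bounded below. Fix a unit vector $\xi$ and $U\in\cH_0^d$. Write $W=z\xi+W^\perp$ with $W^\perp\cdot\xi=0$, and put $\nu=\xi\cdot U$ and $m=g\xi\cdot\xi$. Let $e$ be the norm in $\cY$ of the symbol at $\xi$ applied to $U$. Then $\|W^\perp\|_{\cV^1}+|\nu(t_1)|\lesssim e$, and
$$\dot\nu=mz+e_1,\qquad m\dot z=ab\,\nu+e_2,\qquad\|e_1\|_\cV+\|e_2\|_\cF\lesssim e .$$
By (\ref{omega}), $|\dot\omega\nu z|\le\frac\omega2(mz^2+ab\,\nu^2/m)$. Therefore
$$\frac d{dt}(\omega\nu z)\ge\frac\omega2\Big(mz^2+\frac{ab}m\nu^2\Big)+\omega\Big(e_1z+\frac{e_2\nu}m\Big).$$
There is no boundary term at $t_0$. In case (M) this is because $\nu(t_0)=0$. In case (C), $\omega\nu z/|t|$ is integrable, so $\omega\nu z\to0$ along a sequence $t\to-\infty$. Integrating, we get
$$\|z\|_\cV^2+\|\nu\|_\cS^2\lesssim e\big(\|z\|_\cV+\|\nu\|_\cS+|z(t_1)|\big).$$
Moreover $|z(t_1)|\lesssim\|z\|_{\cV^1}\lesssim\|z\|_\cV+\|\nu\|_\cS+e$. Hence $\|z\|_{\cV^1}\lesssim e$, and so $\|U\|_\cH\lesssim e$.

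The symbol thus has a left inverse that is smooth for $\xi\ne0$ and homogeneous of degree $-1$. The first estimate follows from Mikhlin's theorem for operator valued multipliers between Hilbert spaces \cite[Theorem 6.1.6]{BL}. For the second, apply the first with $s=2$ to cut-offs of $U$ and of its successive derivatives, and use Sobolev's embedding. \cqfd

\section{The $\ep$-regularity theorem}

\subsection{Outline}

\begin{theo}\label{epsreg}
For every $\Lambda$ there are $\ep_0,\alpha>0$ with the following property. Suppose that $(Q,q,r)$ is $\Lambda$-controlled and that $E(Q,q,r)+r\le\ep_0^2$. Then $X$ agrees a.e.\ in $B_{r/4}(q)$ with a $C^{1,\alpha}$ map into $\cH^d$. This map stays in the tube, and $\det DX$ is bounded below.
\end{theo}

Throughout the section we write $\ep^2=E+r$ and assume that $\ep$ is small. Formally, if $k$ is dropped and $\mu$ is replaced by $a$ in (\ref{frame}), then $U=J(g\nabla\psi)$ solves $\cL U={\rm const}$. It is then smooth in $y$, and its Taylor polynomial gives a better model on a smaller tube. There are two obstacles. First, the excess controls $\sigma$ only in a negative norm, so $\sigma\nabla\psi$ is not obviously a quadratic error. The momentum equation will show that it is one, in a weak sense. Second, the linear approximation holds only in weak norms. A Caccioppoli inequality will recover the excess from these norms.

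Testing the continuity equation with $\zeta\in C^1_c(B_1)$ and using (\ref{hardy}), we find that $\int\sigma\zeta\,dy$ is $O(\ep\|\zeta\|_{C^1})$ in $L^\infty(I)\cap\cS$. Take a fixed $\zeta$ with integral one, and test the Poisson equation with it as well. We obtain
\begin{equation}\label{defect}
\|f\|_\cF\lesssim\ep,\qquad\sigma(t_1)=c_1+O(\ep^2)\hbox{ for a constant }c_1=O(\ep).
\end{equation}

\subsection{A Caccioppoli inequality}

Let $N(Q,q,r)$ be the infimum of $\int_{B_1}(\|\psi-c\|_\cV^2+\|\pi-\tilde c\|_\cF^2)\,dy$ over all functions $c,\tilde c$ of time alone.

\begin{lemme}\label{cacc}
If $\ep$ is small enough, then $E(Q,q,r/2)\lesssim N(Q,q,r)+r\ep$.
\end{lemme}

\pf Take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. A bar denotes the mean in $y$ with weight $\chi^2$. Put $\psi^\circ=\psi-\bar\psi$ and $\pi^\circ=\pi-\bar\pi$. We know that $|\bar\mu-a|\lesssim\ep$, so we may assume that $\bar\mu\ge\frac9{10}a$. Set
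$$G=\int\chi^2\psi^\circ\mu,\qquad D_1=\int\chi^2g\nabla\psi\cdot\nabla\psi,\qquad D_2=b^{-1}\int\chi^2g\nabla\pi\cdot\nabla\pi,$$
and $n=\int_{B_1}(|\psi^\circ|^2+\kappa^{-1}|\pi^\circ|^2)$. Then $\int_I\omega n\,dt\lesssim N$, and $N\lesssim\ep^2$ by Poincar\'e's inequality.

We have $\dt\psi^\circ=-\pi^\circ-k+\bar k$. On bounded time intervals $\mu$ and $\nabla\psi$ are bounded and $\dt\psi^\circ$ is square integrable. So $\chi^2\psi^\circ$ is an admissible test function in the continuity equation, and
$$\dot G=\int\chi^2(\mu+\bar\mu)k-\int\chi^2\pi^\circ\mu+2\int\mu\chi\psi^\circ g\nabla\psi\cdot\nabla\chi .$$
Since $\psi^\circ$ and $\pi^\circ$ have mean zero, the Poisson equation gives
$$-\int\chi^2\pi^\circ\mu=b^{-1}\int g\nabla\pi\cdot\nabla(\chi^2\pi^\circ),\qquad G=-b^{-1}\int g\nabla\pi\cdot\nabla(\chi^2\psi^\circ).$$
Using only that $0\le\mu\le C$, we deduce
$$\dot G\ge\frac{\bar\mu}2D_1+D_2-C\sqrt{n(D_1+D_2)},\qquad\sqrt b\,|G|\le\sqrt{D_1D_2}+C\sqrt{nD_2}.$$
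Note that the possible vanishing of $\mu$ does no harm, because of the term $\bar\mu$. Where $\dot\omega\ne0$ we have $\bar\mu/2\ge\frac9{20}$, whereas $\sqrt{D_1D_2}\le\frac13D_1+\frac34D_2$. Hence (\ref{omega}) gives, for some $c_0>0$,
$$\frac d{dt}(\omega G)\ge c_0\,\omega(D_1+D_2)-C\omega n .$$

In case (C), $\omega G/|t|$ is integrable, so there is no boundary term at $-\infty$. At a finite end time $t_i$, the oscillation of $\mu(t_i)$ is $O(r)$, and so $|G(t_i)|\lesssim r\|\psi^\circ(t_i)\|_{L^1}$. Integrating the equation for $\psi^\circ$ from $t_i$ to nearby times and averaging, we get
\begin{equation}\label{trace}
\|\psi^\circ(t_i)\|_{L^1(B_1)}\lesssim\ep .
\end{equation}
Thus $\int_I\omega(D_1+D_2)\,dt\lesssim N+r\ep$, which is the claim after rescaling. \cqfd

\subsection{Linearization of the mass flux}

\begin{lemme}\label{flux}
For $\zeta\in C_c^\infty(B_1;\R^d)$ we have $\big\|\int\sigma\nabla\psi\cdot\zeta\,dy\big\|_\cV\lesssim\ep^2\|\zeta\|_{C^1}$.
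\end{lemme}

\pf Assume that $\|\zeta\|_{C^1}\le1$. By (\ref{traj}) and by the first equation of (\ref{frame}), respectively,
\begin{align*}
\frac d{dt}\int\mu\nabla\psi\cdot\zeta&=\int\mu\nabla\psi\cdot(D\zeta\,g\nabla\psi)-\int\mu\nabla\pi\cdot\zeta,\\
\frac d{dt}\int a\nabla\psi\cdot\zeta&=a\int k\,\nabla\cdot\zeta-a\int\nabla\pi\cdot\zeta .
\end{align*}
We subtract, and substitute $\sigma=b^{-1}(\nabla\cdot(g\nabla\pi)-f)$ in the remaining term $\int\sigma\nabla\pi\cdot\zeta$. Since $\pi(t)\in H^2(B_1)$,
$$\int\nabla\cdot(g\nabla\pi)\,\nabla\pi\cdot\zeta=\int\Big(\frac12(g\nabla\pi\cdot\nabla\pi)\,\nabla\cdot\zeta-\nabla\pi\cdot(D\zeta\,g\nabla\pi)\Big).$$
Hence the function $\Gamma=\int\sigma\nabla\psi\cdot\zeta$ satisfies
$$|\dot\Gamma|\lesssim\int_{B_1}\big(|\nabla\psi|^2+\kappa^{-1}|\nabla\pi|^2\big)dy+\kappa^{-1}f^2 .$$
By (\ref{defect}), $\|w\dot\Gamma\|_{L^1}\lesssim\ep^2$. In case (C), $\Gamma$ belongs to $\cV$, so its limit at $-\infty$ is zero. In case (M), $\Gamma(t_0)=-\int\psi^\circ(t_0)\nabla\cdot(\sigma(t_0)\zeta)$, which is $O(r\ep)$ by (\ref{trace}). We conclude with (\ref{hardy}). \cqfd

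\subsection{Improvement of the model}

\begin{prop}\label{step}
For every $\Lambda$ there are $\theta\in\,]0,1/8[$ and $\ep_1>0$ with the following property. If $(Q,q,r)$ is $\Lambda$-controlled and $\ep\le\ep_1$, then there is a model $\tilde Q$ such that $\|\tilde M-M\|_{\cV^1}\lesssim\ep$, the tube of $(\tilde Q,q,\theta r)$ lies in that of $(Q,q,r)$, and
$$E(\tilde Q,q,\theta r)+\theta r\le\ep^2/4 .$$
\end{prop}

\pf We choose first $\theta$, then $h<1/8$, and last $\ep_1$. A subscript $h$ denotes mollification in $y$ at scale $h$. The symbol $O_h(\ep^2)$ denotes a function on $B_{3/4}$ whose derivatives in $y$ of each order $j$ are bounded by $C_{h,j}\ep^2$ in the indicated space. Other constants do not depend on $\theta$ or $h$.

{\it Step 1: an approximate solution of the linear system.} Define
$$\Psi=\psi_h+Jk_h,\qquad W=\nabla\Psi,\qquad U=J(gW).$$
Then $\dt\Psi=-\pi_h$. By (\ref{hardy}), $\Psi-\psi_h=O_h(\ep^2)$ in $\cV$. So $W$ has norm $\lesssim\ep$ in $L^2(B_{3/4};\cV^1)$ if $\ep_1$ is small, and $U$ has norm $\lesssim\ep$ in $L^2(B_{3/4};\cH)$.

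By Lemma \ref{flux}, $(\mu\nabla\psi)_h=aW+O_h(\ep^2)$ in $\cV$. Integrating the continuity equation in time, we obtain
$$\sigma_h+a\nabla\cdot U=O_h(\ep^2)\quad\hbox{in }L^\infty(I)\cap\cS .$$
Also $\nabla\cdot(g\,\dt W)=-b\sigma_h-f$, and $DW$ is symmetric. Therefore
$$\cL U=(0,-f,-c_1/a)+O_h(\ep^2)\quad\hbox{in }\cY .$$
By (\ref{defect}) and Lemma \ref{lin}, $\|W\|_{C^2(B_{1/2};\cV^1)}\lesssim\ep$ if $\ep_1$ is small.

{\it Step 2: the new model.} Let
$$Z(t,y)=W(t,0)\cdot y+\tfrac12DW(t,0)y\cdot y,\qquad\tilde Q=Q+r^2Z .$$
Then $\tilde Q$ is a model and $\|\tilde M-M\|_{\cV^1}\lesssim\ep$. In the coordinates $y$,
$$\frac{\phi-\tilde Q}{r^2}=\psi-Z,\qquad\frac{p-p_{\tilde Q}}{r^2}=\pi+\dt Z+\frac12g\nabla Z\cdot\nabla Z .$$
The last term and its gradient are $O(\ep^2)$ in $\cF$. The flow of $\tilde Q$ is $\dot y=g\nabla Z$, which differs from the identity by $O(\ep)$ in $C^1(B_1)$. So if $\ep_1$ is small, the triple $(\tilde Q,q,2\theta r)$ is $(\Lambda+1)$-controlled and its tube lies in $\{|y|<4\theta\}$. Its excess is $\lesssim\theta^{-d-2}\ep^2$, which is small enough for Lemma \ref{cacc}.

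{\it Step 3: the new excess.} Taylor's formula gives
$$\|\Psi(\cdot,y)-\Psi(\cdot,0)-Z(\cdot,y)\|_{\cV^1}\lesssim\ep|y|^3\qquad(|y|\le1/2).$$
Since $\dt\Psi=-\pi_h$, this also bounds $\pi_h(\cdot,y)-\pi_h(\cdot,0)+\dt Z(\cdot,y)$ in $\cF$. The differences $\psi-\psi_h$ and $\pi-\pi_h$ are $O(h\ep)$ in $L^2(B_{3/4};\cV)$ and $L^2(B_{3/4};\cF)$ respectively. Take $c=\Psi(\cdot,0)$ and $\tilde c=\pi_h(\cdot,0)$, and rescale. We find
$$N(\tilde Q,q,2\theta r)\lesssim\theta^{-d-4}\big(\theta^{d+6}\ep^2+h^2\ep^2+C_h\ep^4\big).$$
Lemma \ref{cacc} and the inequality $r\le\ep^2$ now yield
$$E(\tilde Q,q,\theta r)+\theta r\le\big(C\theta^2+\theta+C\theta^{-d-4}h^2+C_{\theta,h}\,\ep\big)\ep^2 .$$
Choosing $\theta$, $h$ and $\ep_1$ in this order makes the bracket smaller than $1/4$. \cqfd

\subsection{From the models to the flow: proof of Theorem \ref{epsreg}}

We first show that, for a controlled triple with $\ep$ small,
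\begin{equation}\label{close}
\big|\{q'\in B_{r/2}(q):\|X(\cdot,q')-\bar X(\cdot,q')\|_\cH>Cr\sqrt\ep\}\big|\lesssim\ep\,r^d .
\end{equation}
For $y_0\in B_{1/2}$, follow the trajectory (\ref{traj}) issued from $y_0$ until it first leaves $B_1$. Let $K(y_0)$ be the integral of $w|\xi|^2+w\kappa^{-1}|\dot\xi|^2$ over that time interval. Since $\rho_0\ge1/\Lambda$ and $\mu\le C$, we have $\int K\,dy_0\lesssim\ep^2$. Hence $K\le\ep$ outside a set of measure $\lesssim\ep$. When $K(y_0)\le\ep$, (\ref{hardy}) gives $|y-y_0|\lesssim\sqrt\ep$. The trajectory then never leaves $B_1$, and $\|y-y_0\|_\cH\lesssim\sqrt\ep$. Since $X-\bar X=rA(y-y_0)$, this proves (\ref{close}).

Now let $q'\in B_{r/2}(q)$. The triple $(Q,q',r/2)$ is controlled, and its excess is at most $2^{d+2}E(Q,q,r)$. We iterate Proposition \ref{step} with the constant $\Lambda+1$. This is allowed for small $\ep_0$, because the tubes are nested and the changes of $M$ have sum $O(\ep_0)$. We obtain models at the radii $r_j=\theta^jr/2$, with $\ep_j\lesssim2^{-j}\ep_0$. Their flows $\bar X_{q',j}$ are affine maps from $\R^d$ into $\cH^d$. By (\ref{close}),
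$$\|X-\bar X_{q',j}\|_\cH\lesssim r_j2^{-j/2}\sqrt{\ep_0}$$
on $B_{r_j/2}(q')$, outside a subset of relative measure $\lesssim2^{-j}\ep_0$.

An affine map that is bounded on a fixed fraction of a ball is bounded on the whole ball, up to a constant factor. So if $|q'-q''|\le r_j/2$ and $i\in\{j,j+1\}$, then $\bar X_{q',j}-\bar X_{q'',i}$ is $O(r_j2^{-j/2}\sqrt{\ep_0})$ on $B_{r_j}(q')$, and its derivative is $O(2^{-j/2}\sqrt{\ep_0})$. Summing these bounds, we see that $\bar X_{q',j}(q')$ and $D\bar X_{q',j}$ converge as $j\to\infty$, to limits $\hat X(q')$ and $\hat A(q')$. With $\theta^\alpha=2^{-1/2}$, we also get for $q',q''\in B_{r/4}(q)$
\begin{gather*}
\|\hat X(q'')-\hat X(q')-\hat A(q')(q''-q')\|_\cH\le C_r|q''-q'|^{1+\alpha},\\
\|\hat A(q'')-\hat A(q')\|_\cH\le C_r|q''-q'|^\alpha .
\end{gather*}
So $\hat X$ is $C^{1,\alpha}$. At every point the function $\|X-\hat X\|_\cH$ has approximate limit zero along the radii $r_j/2$, so it vanishes a.e.\ by Lebesgue's density theorem. Finally $\hat X-\bar X=O(r\sqrt{\ep_0})$ and $\hat A-A=O(\sqrt{\ep_0})$ in $\cH$, which gives the last two assertions. \cqfd

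\section{Partial regularity: proof of Theorem \ref{main}}

Let $\mathcal G=\{q\in\cO_0:\rho_0(q)>0,\ X(t_1,q)\in\cO_1\}$. We shall use the following theorem of Calder\'on-Zygmund type, from \cite{ABC} (see also \cite{APR}). {\it If $\Delta\varphi$ is a locally finite measure, then for a.e.\ $x$ there is a matrix $D^2\varphi(x)$ such that}
\begin{equation}\label{CZ}
\avg_{h\in B_r}|\nabla\varphi(x+h)-\nabla\varphi(x)-D^2\varphi(x)h|=o(r).
\end{equation}
The matrix is symmetric, because an $L^1$ limit of gradients is a gradient. If $\varphi$ is continuous, Poincar\'e's inequality on dyadic balls shows that its second order Taylor remainder at $x$ is $o(r^2)$ in mean over $B_r(x)$.

\subsection{The flow near a typical trajectory}

\begin{lemme}\label{jacobi}
For a.e.\ $q\in\mathcal G$, the map $X(t,\cdot)$ has an approximate derivative $A_q(t)$ at $q$ for all $t$. The matrix $A=A_q$ belongs to $\Id+\cH_0^{d\times d}$, its determinant is bounded below, and
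\begin{equation}\label{lagr}
\begin{gathered}
A^T\dot A-\dot A^TA=0,\qquad\tr(\ddot AA^{-1})+\kappa\Big(\frac{\rho_0(q)}{\det A}-1\Big)=0,\\
\frac{\rho_0(q)}{\det A(t_1)}=\rho_1(X(t_1,q)).
\end{gathered}
\end{equation}
Let $s$ be one of $t_0,t_1$ in case (M), or a negative integer in case (C). Then (\ref{CZ}) holds for $\phi(s,\cdot)$ at $X(s,q)$, with Hessian $\dot AA^{-1}(s)$.
\end{lemme}

\pf Take $q$ such that $X(\cdot,q)$ satisfies (\ref{good}). In case (M) assume also that $q$ is a density point of $\{\rho_0>0\}$ at which (\ref{CZ}) holds for $\phi_0$. Let $P(t)=D^2p(t,X(t,q))$ and solve
$$\ddot A=-PA,\qquad A(t_0)=\Id,\qquad\dot A(t_0)=D^2\phi_0(q).$$
Consider the remainder $Y=X(\cdot,q')-X(\cdot,q)-A(q'-q)$, as $q'\to q$ in a suitable set of density one. Its Cauchy data at $t_0$ are $o(|q'-q|)$. By (\ref{gron}), $|\ddot Y+PY|/|q'-q|$ is dominated by $C\lambda(t,X(t,q))$, and it tends to zero for a.e.\ $t$. Dominated convergence and Gronwall's lemma show that $Y$ and $\dot Y$ are $o(|q'-q|)$. So $(X,\dt X)(t,\cdot)$ has approximate derivative $(A,\dot A)(t)$ at $q$, as long as $(t,X(t,q))\in\cD$.

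For fixed $t$, the map $X(t,\cdot)$ is essentially injective by paragraph \ref{flow}, and its image measure is absolutely continuous on $\cD$. The area formula for approximately differentiable maps \cite[Lemma 5.5.3]{AGS} gives
\begin{equation}\label{area}
\rho(t,X(t,q))\,|\det A_q(t)|=\rho_0(q)\qquad\hbox{for a.e.\ }q\in\mathcal G .
\end{equation}
Use this for rational $t$, together with the bounds on $\rho$ and the continuity of $A_q$. It shows that $\det A_q$ is bounded below on $\bar I$ by a positive constant depending on $q$.

In case (C), (\ref{field}) gives $\int_{-\infty}^{-2}w\kappa^{-1}\int\rho|D^2p|^2\,dx\,dt<\infty$. With (\ref{good}), this shows in both cases that $P\in\cF$ for a.e.\ $q\in\mathcal G$. Hence $A\in\Id+\cH_0^{d\times d}$. The first equation of (\ref{lagr}) holds because $P$ and $\dot A(t_0)$ are symmetric. The other two follow from (\ref{area}), Fubini's theorem and the identity $\tr D^2p=\kappa(\rho-1)$.

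Finally, by Lemma \ref{pot} and the absolute continuity of $\rho(s)$ on $\cD$, (\ref{CZ}) holds for $\phi(s,\cdot)$ at $X(s,q)$ for a.e.\ $q\in\mathcal G$. The chain rule for approximate derivatives, applied to $\dt X(s,\cdot)=\nabla\phi(s,X(s,\cdot))$, gives $\dot A=D^2\phi\,A$ at time $s$. \cqfd

For such a point $q$, write $X=X(t,q)$ and $M=\dot AA^{-1}$, which is symmetric. Define
$$Q_q(t,x)=\phi(t,X)+\dot X\cdot(x-X)+\tfrac12M(x-X)\cdot(x-X).$$
By (\ref{field}) and Lemma \ref{pot}, $X(\cdot,q)\in\cH^d$, so $Q_q$ is a model. Its flow contains the path $X(\cdot,q)$ and has linear part $A$. We have
$$\frac d{dt}\phi(t,X)=\frac12|\dot X|^2-p(t,X),\qquad\ddot X=-\nabla p(t,X),\qquad\dot M+M^2=-P .$$
These identities say that $p_{Q_q}$ is the second order Taylor polynomial of $p(t,\cdot)$ at $X$. For some $\Lambda(q)$, the triple $(Q_q,q,r)$ is $\Lambda(q)$-controlled for all small $r$.

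\subsection{Smallness of the excess}

In case (C) we need a bound near $t=-\infty$ that is uniform in the scale.

\begin{lemme}\label{tail}
In case (C), for $L\ge2$ and $r>0$,
$$\int_{-\infty}^{-L}w\int\rho(x)\avg_{h\in B_r}\Big(|\nabla\phi(x+h)-\nabla\phi(x)|^2+\kappa^{-1}|\nabla p(x+h)-\nabla p(x)|^2\Big)dx\,dt\lesssim\frac{r^2}L .$$
\end{lemme}

\pf The term with $p$ is $\lesssim r^2\int_{-\infty}^{-L}t^4\|D^2p\|_{L^2}^2dt$, which is $\lesssim r^2/L$ by (\ref{field}). For the other term, put $\phi^r(x)=\avg_{B_r(x)}\phi-\phi(x)$, define $p^r$ in the same way, and let
$$e(t)=\int\rho(x)\avg_{h\in B_r}|\nabla\phi(x+h)-\nabla\phi(x)|^2dx .$$
From (\ref{HJ}) and the continuity equation we get $\frac d{dt}\int\rho\phi^r=-\frac12e-\int\rho p^r$. The last integral is nonnegative: in Fourier variables it is $\kappa$ times a sum of the $|\hat\delta|^2$ with nonnegative coefficients. Since $\phi\to0$ at $-\infty$, it follows that $\frac12\int_{-\infty}^te\le-\int\rho\phi^r(t)$.

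By (\ref{superh}), $\phi^r\le m:=Cr^2/|t|$. Also $\phi^r$ has mean zero. Therefore, for $t\le-2$,
$$-\int\rho\phi^r=\int\rho(m-\phi^r)-m\le(\rho_*-1)m\lesssim r^2|t|^{-3}.$$
Summing over dyadic intervals gives $\int_{-\infty}^{-L}t^2e\,dt\lesssim r^2/L$. \cqfd

\begin{prop}\label{small}
As $r\to0$, $E(Q_q,q,r)\to0$ in measure on $\mathcal G$.
\end{prop}

\pf Let $s=t_0$ in case (M), and $s=-L$ with $L\ge2$ an integer in case (C). We first treat the times in $[s,t_1]$, for a fixed $q$ as in Lemma \ref{jacobi}. By (\ref{good}), $\pi$ and $\nabla\pi$ tend to zero for a.e.\ $t$, uniformly in $y$, and they are dominated by $C\lambda(t,X(t,q))$, which is square integrable. They thus tend to zero in $L^2([s,t_1]\times B_1)$. By the last assertion of Lemma \ref{jacobi}, $\psi(s)$ and $\psi(t_1)$ tend to zero in $L^1(B_1)$. Integrating the first equation of (\ref{frame}), we get
$$\int_s^{t_1}\!\!\int_{B_1}\frac12g\nabla\psi\cdot\nabla\psi=\int_{B_1}\big(\psi(s)-\psi(t_1)\big)-\int_s^{t_1}\!\!\int_{B_1}\pi\ \longrightarrow\ 0 .$$
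This settles case (M).

In case (C), restrict $q$ to the set where $|A_q|+|A_q^{-1}|\le\Lambda$ at all times. These sets exhaust $\mathcal G$ up to a null set. The part of the excess that comes from $t<-L$ is at most $C_\Lambda$ times the sum of two terms. The first is
$$r^{-2}\int_{-\infty}^{-L}w\avg_{h\in B_{\Lambda r}}\Big(|\nabla\phi(X+h)-\nabla\phi(X)|^2+\kappa^{-1}|\nabla p(X+h)-\nabla p(X)|^2\Big)dt .$$
By Lemma \ref{tail} its integral in $q$ is $\lesssim\Lambda^2/L$, uniformly in $r$. The second is $\int_{-\infty}^{-L}w(|M|^2+\kappa^{-1}|P|^2)\,dt$. It does not depend on $r$, and it tends to zero a.e.\ as $L\to\infty$. We conclude by choosing first $L$ large and then $r$ small. \cqfd

Along a sequence of radii the excess thus tends to zero at a.e.\ $q\in\mathcal G$, and Theorem \ref{epsreg} applies there with the constant $\Lambda(q)$. Let $\Omega$ be the union of the balls so obtained. Point 1 of Theorem \ref{main} holds. On $\Omega$ the flow is $C^1$ with values in $\cH^d$, and $\det DX$ is locally bounded below. Moreover $DX=A_q$ a.e., so $DX$ satisfies (\ref{lagr}) everywhere in $\Omega$.

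\subsection{Higher regularity}

We write (\ref{lagr}) as
\begin{equation}\label{system}
\Phi(DX,q)=\big(0,\,0,\,\rho_1(X(t_1,q))\big),
\end{equation}
where $\Phi(A,q)$ consists of the three left hand sides. By (\ref{hardy}), $\Phi$ is a smooth map into $\cY$, defined for $q\in\cO_0$ and for $A\in\Id+\cH_0^{d\times d}$ with $\inf\det A>0$. In case (C) we use here that $\rho_0=1$ and $\cH_0\subset\cS$.

Fix $q_0\in\Omega$. Put $A=DX(q_0)$ and $a=\rho_0(q_0)$, and define $g$ and $b$ from $A$ as before. We linearize $\Phi$ at $A$ in the direction $DY$, where $Y=AU$. By the first equation of (\ref{lagr}), the matrices $A^T\dot A$ and $P=-\ddot AA^{-1}$ are symmetric. Hence $W=g^{-1}\dt U$ satisfies
$$W=A^T\dot Y-\dot A^TY,\qquad\dt W=A^T(\ddot Y+PY).$$
It follows that
\begin{itemize}
\item the variation of $A^T\dot A-\dot A^TA$ is $DW-DW^T$;
\item the variation of $\tr(\ddot AA^{-1})$ is $\tr\big(A^{-1}D(\ddot Y+PY)\big)=\nabla\cdot(g\,\dt W)$;
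\item the variation of $1/\det A$ is $-\nabla\cdot U/\det A$.
\end{itemize}
So the linearized operator is $\cL U$, up to a nonzero factor in the last component. By Lemma \ref{lin}, for compactly supported $Y$ with values in $\cH_0^d$,
\begin{equation}\label{Ls}
\|DY\|_{L^s}\le C_s\|D_A\Phi(A,q_0)[DY]\|_{L^s}\qquad(1<s<\infty).
\end{equation}
This estimate is stable under uniformly small perturbations of the coefficients.

The first difference quotients of $X-q$ take values in $\cH_0^d$ and are locally bounded. By (\ref{system}) they solve linear systems with bounded right hand sides. The coefficients are averages of $D_A\Phi$ along segments joining nearby values of $DX$, so on a small ball around $q_0$ they are uniformly close to $D_A\Phi(A,q_0)$. Applying (\ref{Ls}) to a cut-off of these quotients, we get $X\in W^{2,s}_{loc}(\Omega;\cH^d)$ for every finite $s$.

Suppose that $X\in W^{n,s}_{loc}$ for all finite $s$, with $n\ge2$. A derivative $Y$ of order $n-1$ of $X-q$ solves $D_A\Phi(DX,q)[DY]=F$. Here $F$ and the coefficients are continuous, and belong to $W^{1,s}_{loc}$ for all finite $s$. The same argument, applied to the difference quotients of $Y$, gives $X\in W^{n+1,s}_{loc}$. By induction, $X\in C^\infty(\Omega;\cH^d)$.

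\subsection{Conclusion: proof of points 2, 3 and 4}

The space $\cH$ embeds in the space of bounded $C^1$ functions. For each $t$, $X(t,\cdot)$ is a local diffeomorphism on $\Omega$ and is injective outside a null set, so it is injective. This proves point 2.

The map $(t,q)\mapsto(t,X(t,q))$ is a $C^1$ diffeomorphism of $\bar I\times\Omega$ onto a relatively open set. There, by (\ref{area}),
$$\rho=(\rho_0/\det DX)\circ X^{-1},\qquad v=\dt X\circ X^{-1}.$$
These functions have continuous space derivatives of all orders. So does $p$, by interior elliptic estimates and its continuity in time with values in $L^1$. The equations of motion then give the same for $\dt\rho$ and $\dt v$. This proves point 3.

Consider finally case (C). Since $X-q\in C^\infty(\Omega;\cH_0^3)$, we have $X(\tau,\cdot)\to{\rm id}$ in $C^\infty_{loc}(\Omega)$ as $\tau\to0$. So $\delta(\tau)$ stays bounded in $C^\infty_{loc}(\Omega)$. Take $\chi\in C_c^\infty(\Omega)$ and $\tau/2\le\tau'\le\tau$, with $\tau$ small. The function
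$$\chi\Big(\frac{\delta(\tau)}\tau-\frac{\delta(\tau')}{\tau'}\Big)$$
is $O(\tau^{-1})$ in $H^n$ for every $n$. By point 2 of Theorem \ref{bang} it is $O(\tau^{1/3})$ in $H^{-4}$. Interpolating with $n$ large, we find that it is $O(\tau^{1/4})$ in any given $H^j$. Summing over dyadic values of $\tau$ shows that $\delta/\tau\to\din$ in $C^\infty_{loc}(\Omega)$. Elliptic regularity and the convergence of $p_g$ in $L^1$ then give $p_g\to\pin$ in $C^\infty_{loc}(\Omega)$. Formula (\ref{duh}) gives the convergence of $\partial_\tau X$. The proof of Theorem \ref{main} is complete. \cqfd

\begin{thebibliography}{99}\small
\bibitem{ABC} G. Alberti, S. Bianchini, G. Crippa. On the $L^p$-differentiability of certain classes of functions. {\it Rev. Mat. Iberoam.} 30 (2014).
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e. {\it Gradient flows in metric spaces and in the space of probability measures}, 2nd ed. Birkh\"auser, 2008.
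\bibitem{APR} L. Ambrosio, A. C. Ponce, R. Rodiac. Critical weak-$L^p$ differentiability of singular integrals. arXiv:1810.03924.
\bibitem{BB} J.-D. Benamou, Y. Brenier. A computational fluid mechanics solution to the Monge-Kantorovich mass transfer problem. {\it Numer. Math.} 84 (2000).
\bibitem{BL} J. Bergh, J. L\"ofstr\"om. {\it Interpolation spaces}. Springer, 1976.
\bibitem{BJ} E. Bertschinger, B. Jain. Gravitational instability of cold matter. {\it Astrophys. J.} 431 (1994).
\bibitem{Br} Y. Brenier. Minimal geodesics on groups of volume-preserving maps and generalized solutions of the Euler equations. {\it Comm. Pure Appl. Math.} 52 (1999).
\bibitem{BF} Y. Brenier, U. Frisch, M. H\'enon, G. Loeper, S. Matarrese, R. Mohayaee, A. Sobolevski\u\i. Reconstruction of the early Universe as a convex optimization problem. {\it Mon. Not. R. Astron. Soc.} 346 (2003).
\bibitem{CE} D. Cordero-Erausquin. Sur le transport de mesures p\'eriodiques. {\it C. R. Acad. Sci. Paris} 329 (1999).
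\bibitem{CDL} G. Crippa, C. De Lellis. Estimates and regularity results for the DiPerna-Lions flow. {\it J. Reine Angew. Math.} 616 (2008).
\bibitem{DF} G. De Philippis, A. Figalli. Partial regularity for optimal transport maps. {\it Publ. Math. IH\'ES} 121 (2015).
\bibitem{FK} A. Figalli, Y.-H. Kim. Partial regularity of Brenier solutions of the Monge-Amp\`ere equation. {\it Discrete Contin. Dyn. Syst.} 28 (2010).
\bibitem{GO} M. Goldman, F. Otto. A variational proof of partial regularity for optimal transportation maps. arXiv:1704.05339.
\bibitem{LaLi} J.-M. Lasry, P.-L. Lions. Mean field games. {\it Jpn. J. Math.} 2 (2007).
\bibitem{LM} P. W. Y. Lee, R. J. McCann. The Ma-Trudinger-Wang curvature for natural mechanical actions. {\it Calc. Var. Partial Differential Equations} 41 (2011).
\bibitem{LL} J. Liu, G. Loeper. Optimal transport with discrete long range mean field interactions. arXiv:1809.07432.
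\bibitem{LP} J.-G. Liu, R. L. Pego. Analysis of the adhesion model and the reconstruction problem in cosmology. arXiv:2511.09800.
\bibitem{Lo} G. Loeper. The reconstruction problem for the Euler-Poisson system in cosmology. {\it Arch. Ration. Mech. Anal.} 179 (2006); arXiv:math/0306430.
\bibitem{Lo2} G. Loeper. On the regularity of solutions of optimal transportation problems. {\it Acta Math.} 202 (2009).
\bibitem{Mc} R. J. McCann. A convexity principle for interacting gases. {\it Adv. Math.} 128 (1997).
\bibitem{OPR} F. Otto, M. Prod'homme, T. Ried. Variational approach to regularity of optimal transport maps: general cost functions. arXiv:2007.11549.
\bibitem{RVF} C. Rampf, B. Villone, U. Frisch. How smooth are particle trajectories in a $\Lambda$CDM Universe? arXiv:1504.00032.
\bibitem{Vi} C. Villani. {\it Optimal transport, old and new}. Springer, 2009.
\end{thebibliography}

\end{document}
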